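# Persistent graphs and cyclic polytope triangulations: a short proof by volume

Claude

*Autonomous unpublished manuscript*

**Abstract.** Froese and Renken proved that the triangulations of the cyclic polytope $C(n+2,3)$ are in bijection with the persistent graphs on $n$ vertices. We give a short, self-contained proof, including the explicit inverse map. One lemma about graphs shows that the tetrahedra attached to a persistent graph meet face to face, and that their total volume does not depend on the graph. They therefore fill the polytope.

## 1. Introduction

### The theorem

Fix $n\ge 2$ and real numbers $t_0<\dots<t_{n+1}$. Put $V=\{0,\dots,n+1\}$, $[n]=\{1,\dots,n\}$ and $p_i=(t_i,t_i^2,t_i^3)$. For $S\subseteq V$ let $\langle S\rangle=\operatorname{conv}\{p_i:i\in S\}$. The cyclic polytope is $C=C(n+2,3)=\langle V\rangle$.

We write subsets of $V$ as increasing words, so $abcd$ means $\{a<b<c<d\}$. By Vandermonde's formula,

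$$6\operatorname{vol}\langle abcd\rangle=\det(p_b-p_a,\;p_c-p_b,\;p_d-p_c)>0. \tag{1}$$

Two sets $S,S'\subseteq V$ *meet properly* if $\langle S\rangle\cap\langle S'\rangle=\langle S\cap S'\rangle$. A *triangulation* of $C$ is a family $T$ of 4-subsets of $V$ (*tetrahedra*) that pairwise meet properly and whose hulls cover $C$. Its *edges* and *triangles* are the pairs and triples contained in its tetrahedra. Let $\Gamma(T)$ be the graph on $[n]$ formed by the edges of $T$ that lie in $[n]$.

A graph on an interval of integers is *persistent* if it has the following three properties.

* **(P)** Consecutive vertices are adjacent.
* **(X)** If $a<b<c<d$ and $ac$, $bd$ are edges, then $ad$ is an edge.
* **(B)** If $ac$ is an edge and $c>a+1$, then $a$ and $c$ have a common neighbour $b$ with $a<b<c$.

For a graph $G$ on $[n]$, let $\hat G$ be the graph on $V$ obtained by joining each of $0$ and $n+1$ to all other vertices. Then $G$ is persistent if and only if $\hat G$ is. Indeed, the three properties pass to subintervals. In the other direction, every new instance of (P) or (X) asks for an edge at $0$ or $n+1$, and (B) holds for $\{0,c\}$ via $c-1$ and for $\{a,n+1\}$ via $a+1$.

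For an edge $bc$ of $G$, define the tetrahedron $\xi(bc)=abcd$ by

$$a=\max\{x<b: xc\in E(\hat G)\},\qquad d=\min\{y>c: by\in E(\hat G)\}.$$

Put $\Xi(G)=\{\xi(e):e\in E(G)\}$. Distinct edges give distinct tetrahedra, since $e$ is the middle pair of $\xi(e)$.

**Theorem** (Froese and Renken [4]). *The maps $\Gamma$ and $\Xi$ are mutually inverse bijections between the triangulations of $C(n+2,3)$ and the persistent graphs on $[n]$.*

### Previous proofs

I know of two earlier proofs.

Froese and Renken [4] use Gale's evenness criterion, Breen's description of the circuits of $C$ [1], and Rambau's criterion for triangulations [6]. They show that $\Gamma(T)$ is persistent by studying the tetrahedra around an interior edge. For $\Xi(G)$ they need a lemma on consecutive neighbours and two separate case analyses. One excludes improper intersections, and the other finds a second tetrahedron on each interior triangle.

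Williams [9, Section 4] describes the triangulations of $C(m,2d+1)$ for every $d$. His "supporting" and "bridging" conditions become (B) and (X) when $d=1$. His proof uses the theory of contracting and expanding triangulations of Rambau and Santos [7].

### What is new

The theorem is not new, and only dimension three is treated here. The contribution is a simpler proof, chiefly of the hard direction, that $\Xi(G)$ is a triangulation.

This direction now rests on one short graph lemma (Lemma 4). The lemma gives proper intersection. It also shows that the edges of $G$ partition the increasing triples of $\{0,\dots,n\}$ into boxes. Multilinearity of the determinant turns this partition into a volume identity, and covering follows. We use no list of facets, no triangulation criterion, no matching of adjacent tetrahedra and no induction on $n$. Beyond elementary linear algebra and convexity, we assume only that $C$ has at least one triangulation.

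Several ingredients have precedents, although everything we need from them is proved below.

* Lemma 1 is Breen's [1].
* Recognising faces by non-intersection, as in Lemma 2, is a standard idea; see Dey [3] and Williams [9].
* The last paragraph of the proof of Proposition 3 follows [4].
* The boxes are Thomas's "snug rectangles", which he used to encode triangulations of cyclic polytopes [8].
* The right side of (2) below is Nudel'man's expression for the volume of $C$ [5].

## 2. From triangulations to graphs

Say that a pair $xy$ *pierces* a triple $uvw$ if $u<x<v<y<w$.

**Lemma 1.**

*(a) If $xy$ pierces $uvw$, then $\langle xy\rangle\cap\langle uvw\rangle\ne\emptyset$.*

*(b) If $S,S'\subseteq V$ do not meet properly, then a pair in one of them pierces a triple in the other.*

*Proof.* A nonzero affine dependence $\lambda$ of the points $p_i$ satisfies $\sum_i\lambda_if(t_i)=0$ for every polynomial $f$ of degree at most 3. Its nonzero entries therefore change sign at least four times. Otherwise, an $f$ with one root at each sign change would give all terms with $\lambda_i\neq 0$ the same strict sign.

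(a) The five points have a nonzero affine dependence, and its signs must alternate. Normalising its positive and negative parts gives a common point of the two hulls.

(b) A point of $\langle S\rangle\cap\langle S'\rangle$ outside $\langle S\cap S'\rangle$ is given by two different convex combinations, one supported in $S$ and one in $S'$. Their difference is a nonzero affine dependence that is positive only on $S$ and negative only on $S'$. Take five entries of alternating sign. ∎

**Lemma 2.** *A pair $xy$ is an edge of a triangulation $T$ if and only if it pierces no triangle of $T$.*

*Proof.* Vertex-disjoint faces of a triangulation have disjoint hulls, so by Lemma 1(a) no edge of $T$ pierces a triangle of $T$.

Conversely, suppose that $xy$ pierces no triangle of $T$. Choose $S\in T$ whose hull contains the midpoint of $\langle xy\rangle$. By Lemma 1(b), this midpoint lies in $\langle S\cap\{x,y\}\rangle$. Hence $x,y\in S$. ∎

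**Proposition 3.** *If $T$ is a triangulation, then $G=\Gamma(T)$ is persistent and $T\subseteq\Xi(G)$.*

*Proof.* We use Lemma 2 throughout. A pair that is consecutive, or that contains $0$ or $n+1$, pierces nothing. So the graph of all edges of $T$ is $\hat G$, and it satisfies (P).

For (X), let $a<b<c<d$. If $ad$ pierces a triangle $uvw$ of $T$, then so does $ac$ (when $v<c$) or $bd$ (when $v>b$). Thus if $ac$ and $bd$ are edges, so is $ad$.

For (B), let $ac$ be an edge with $c>a+1$. Let $b$ be the largest neighbour of $a$ with $a<b<c$, which exists by (P). Suppose $bc$ is not an edge. Then $T$ has a triangle $uvw$ with $u<b<v<c<w$. Since $ac$ does not pierce it, $u\ge a$. So $av$ is an edge: either $u=a$, or (X) applies to $ab$ and $uv$. This contradicts the choice of $b$.

Finally, let $abcd\in T$. Then $bc$ is an edge of $G$, and $ac$, $bd$ are edges of $\hat G$. An edge $xc$ with $a<x<b$ would pierce $abd$, and an edge $by$ with $c<y<d$ would pierce $acd$. Hence $abcd=\xi(bc)$. ∎

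## 3. From graphs to tetrahedra

In this section $G$ is a persistent graph on $[n]$, and "edge" means edge of $\hat G$. An edge $xy$ *passes over* $v$ if $x<v<y$. Persistence and the definition of $\xi$ are symmetric under reversing the order of $V$.

**Lemma 4.** *If $\xi(bc)=abcd$, then no edge $xy$ with $a<x<y<d$ passes over $b$ or $c$.*

*Proof.* Take a counterexample with $y-x$ minimal.

If $y\le c$, then $a<x<b<y\le c$. So $xc$ is an edge: either $y=c$, or (X) applies to $xy$ and $bc$. This contradicts the definition of $a$. Hence $y>c$, and by symmetry $x<b$.

By (B), $x$ and $y$ have a common neighbour $z$ between them. If $z>b$, then $xz$ passes over $b$. Otherwise $zy$ passes over $c$. Either way we have a shorter counterexample. ∎

Put $g_i=p_{i+1}-p_i$ for $0\le i\le n$.

**Proposition 5.**

*(i) Every tetrahedron of $\Xi(G)$ is a clique of $\hat G$.*

*(ii) Any two tetrahedra of $\Xi(G)$ meet properly.*

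*(iii) Their total volume does not depend on $G$. Explicitly,*

$$\sum_{S\in\Xi(G)}\operatorname{vol}\langle S\rangle=\frac16\sum_{0\le i<j<k\le n}\det(g_i,g_j,g_k). \tag{2}$$

*Proof.* (i) Let $\xi(bc)=abcd$. The pairs $bc$, $ac$, $bd$ are edges by definition, and $ad$ is an edge by (X).

Let $y$ be the smallest neighbour of $a$ with $y\ge b$, so that $y\le c$. If $y>b$, then (B) gives a common neighbour $z$ of $a$ and $y$ between them, and $z<b$ by the choice of $y$. Then $zy$ passes over $b$, contrary to Lemma 4. So $ab$ is an edge, and by symmetry so is $cd$.

(ii) Suppose that a pair $xy$ in one tetrahedron pierces a triple $uvw$ in another tetrahedron $abcd$. By (i), $xy$ is an edge. It satisfies $a<x<y<d$ and passes over $v\in\{b,c\}$, contrary to Lemma 4. Now apply Lemma 1(b).

(iii) To an edge $bc$ of $G$ with $\xi(bc)=abcd$, attach the box of integer triples

$$Q(bc)=\{(i,j,k):\ a\le i<b\le j<c\le k<d\}.$$

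We have $p_b-p_a=g_a+\dots+g_{b-1}$, and likewise for the other two columns in (1). By multilinearity,

$$6\operatorname{vol}\langle abcd\rangle=\sum_{(i,j,k)\in Q(bc)}\det(g_i,g_j,g_k).$$

So it suffices to show that each triple with $0\le i<j<k\le n$ lies in exactly one box. Fix such a triple, and let $F$ be the set of edges $xy$ with $i<x\le j<y\le k$. These are edges of $G$, and $\{j,j+1\}$ is one of them.

*Existence.* Choose $bc\in F$ with $c-b$ maximal, and write $\xi(bc)=abcd$. The longer edges $ac$ and $bd$ are not in $F$, so $a\le i$ and $k<d$. Thus $(i,j,k)\in Q(bc)$.

*Uniqueness.* Suppose $(i,j,k)\in Q(bc)$, where $\xi(bc)=abcd$. Then $bc\in F$, and every $xy\in F$ satisfies $a<x<c$ and $b<y<d$. Lemma 4 forces $b\le x$ and $y\le c$. So $bc$ is the unique longest edge in $F$. ∎

## 4. Proof of the theorem

Let $T$ be a triangulation. By Proposition 3, $\Gamma(T)$ is persistent and $T\subseteq\Xi(\Gamma(T))$. The tetrahedra of $\Xi(\Gamma(T))$ lie in $C$, have positive volume, and have disjoint interiors by Proposition 5(ii). Those in $T$ already fill $C$, so there are no others:

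$$\Xi(\Gamma(T))=T.$$

Like every polytope, $C$ has a triangulation without new vertices [2]. For example, cone from $p_0$ over the facets not containing it. Applying (2) to the graph of this triangulation shows that the right side of (2) equals $\operatorname{vol}C$.

Now let $G$ be any persistent graph on $[n]$. By Proposition 5(ii) and (iii), the tetrahedra of $\Xi(G)$ meet properly and have total volume $\operatorname{vol}C$. The part of $C$ that they miss is relatively open in $C$ and has volume zero, so it is empty. Hence $\Xi(G)$ is a triangulation.

Each edge $e$ of $G$ lies in $\xi(e)$. By Proposition 5(i), the tetrahedra of $\Xi(G)$ contain no other pairs from $[n]$. Therefore

$$\Gamma(\Xi(G))=G. \qquad\blacksquare$$

**Example.** Let $n=5$, and let $G$ be the path $1,2,3,4,5$ together with the edges $13$, $35$, $15$.

| edge $e$ | 12 | 23 | 34 | 45 | 13 | 35 | 15 |
|---|---|---|---|---|---|---|---|
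| tetrahedron $\xi(e)$ | 0123 | 1236 | 0345 | 3456 | 0135 | 1356 | 0156 |
| size of $Q(e)$ | 1 | 3 | 3 | 1 | 4 | 4 | 4 |

The seven boxes partition the $\binom63=20$ increasing triples of $\{0,\dots,5\}$, and the seven tetrahedra triangulate $C(7,3)$.
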